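\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\rest}{{\restriction}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage (#1)}:}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}

\begin{document}

\title{Incompactness for $\Hom$ in ZFC}
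\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that singular compactness fails for the functor
$\Hom(-,\Z)$. Let $\lambda$ be any uncountable cardinal below the first
weakly inaccessible, or any singular strong limit cardinal below the first
measurable. We construct an abelian group $G$ of cardinality $\lambda$ such
that $\Hom(G,\Z)=0$ and every smaller subgroup of $G$ embeds in a power of
$\Z$. In the strong limit case we determine exactly how free $G$ can be.
When $\mu^{\aleph_0}\le\lambda$ for all $\mu<\lambda$, we also give a
necessary and sufficient condition on $\lambda$ for such a group to exist.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By Shelah's singular compactness theorem \cite{Sh75}, the freeness of an
abelian group of singular cardinality is decided by its smaller subgroups.
Asgharzadeh, Golshani and Shelah \cite{AGS} studied the analogous statement
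for the existence of nonzero homomorphisms to $\Z$:
\begin{enumerate}
\item[$\PR_\lambda$:] every group $G$ of cardinality $\lambda$ with
$\Hom(G,\Z)=0$ has a subgroup $H\ne0$ with $|H|<\lambda$ and $\Hom(H,\Z)=0$.
\end{enumerate}
Their main result \cite[Theorem 2.6]{AGS} is a consistency theorem. It
concerns a singular $\lambda$ of uncountable cofinality, with no measurable
cardinal below it, which is the limit of cardinals $\lambda_i=\mu_i^+$ with
$\mu_i$ regular. Diamond is assumed on a non-reflecting stationary set of
ordinals of countable cofinality in each $\mu_i$ and each $\lambda_i$. The
conclusion is that $\PR_\lambda$ has a $\chi$-free counterexample, for regular
$\chi$ with $\cf(\lambda)\le\chi<\lambda_0$. These hypotheses imply that
$\lambda$ is a strong limit cardinal.

We remove the diamonds, the non-reflecting sets and the restriction on the
cofinality, and we strengthen the conclusion. A group is \emph{torsionless} if
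it embeds in a power of $\Z$. Call $G$ a \emph{strong counterexample at
$\lambda$} if $|G|=\lambda$, $\Hom(G,\Z)=0$, and all subgroups of $G$ of
cardinality $<\lambda$ are torsionless. Such a group refutes $\PR_\lambda$.
The next two theorems follow from our main result, Theorem~\ref{main}.

\begin{theorem}\label{A}
Let $\lambda$ be an uncountable cardinal such that either
\begin{enumerate}
\item[(a)] no cardinal $\le\lambda$ is weakly inaccessible, or
\item[(b)] $\lambda$ is a singular strong limit and no cardinal $\le\lambda$
is measurable.
\end{enumerate}
Then there is an $\aleph_1$-free strong counterexample at $\lambda$.
\end{theorem}

In particular, ZFC refutes $\PR_{\aleph_\omega}$ and
$\PR_{\aleph_{\omega_1}}$, with no assumption on cardinal arithmetic. In case
(b), the obvious necessary condition for a $\chi$-free counterexample turns out
to be sufficient.

\begin{theorem}\label{B}
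Let $\lambda$ be as in Theorem~\ref{A}(b) and let $\chi$ be uncountable. There
is a $\chi$-free strong counterexample at $\lambda$ if and only if there is a
$\chi$-free group $K\neq0$ with $|K|\le\lambda$ and $\Hom(K,\Z)=0$.
\end{theorem}

This contains the theorem of \cite{AGS}, and it gives $\aleph_n$-free examples
in ZFC (Corollary~\ref{free}). Our third theorem says exactly when
$\PR_\lambda$ holds, under an arithmetic hypothesis which GCH makes true of
every uncountable $\lambda$. A space is \emph{finally $\lambda$-compact} if
each of its open covers has a subcover of cardinality $<\lambda$. We give $\Z$
the discrete topology.

\begin{theorem}\label{C}
Let $\lambda$ be uncountable, with $\mu^{\aleph_0}\le\lambda$ for all
$\mu<\lambda$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\PR_\lambda$ holds;
\item[(b)] there is no strong counterexample at $\lambda$;
\item[(c)] the product space $\Z^\lambda$ is finally $\lambda$-compact.
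\end{enumerate}
\end{theorem}

Clause (c) is the topological form of compactness of $\mathcal
L_{\omega_1,\omega}$ for theories of size $\lambda$; see \cite{Lip}. We deduce
that, under GCH and below the first measurable, $\PR_\lambda$ holds precisely
at the weakly compact cardinals (Corollary~\ref{gch}). We also show, relative to
a strongly compact cardinal, that neither the strong limit hypothesis nor the
hypothesis on measurables can be deleted from Theorem~\ref{A}(b)
(Proposition~\ref{sharp}).

For regular cardinals there is substantial earlier work. The case
$\lambda=\aleph_1$ of Theorem~\ref{A} is due to Eda \cite{Eda}, and examples
from diamond go back to Eklof and Mekler \cite{EM77}. Eda and Abe \cite{EA},
following Dugas and Wald, connected homomorphisms to $\Z$ with $\mathcal
L_{\omega_1,\omega}$-compactness; see also \cite{BM,Sa}. We claim no novelty
for Theorem~\ref{C} when $\lambda=\lambda^{<\lambda}$, where their method
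applies. That method uses reduced powers of $\Z$ by $\lambda$-complete filters.
It produces no example of singular cardinality $\lambda$, since such a filter
is then $\lambda^+$-complete. We use instead extensions of torsionless groups
by $\Z$ in which the obstruction to splitting is a matter of parity.

Several of our tools are borrowed. Stage (B) of the main proof is a linear
version of Mycielski's argument \cite{My}, based on Ulam matrices, that
$\omega^\lambda$ is not finally $\lambda$-compact below the first weakly
inaccessible. Its first step adapts the pigeonhole argument behind the ZFC
constructions of size $\aleph_1$ in \cite{Sh79,Eda}. Stage (C) combines a tree
module (see \cite{Tr}) with the prediction argument of Shelah's easy black box
(see \cite{GS09}).

All groups below are abelian. Unexplained notions can be found in \cite{EM}.

\section{Preliminaries}

We collect the classical results that we need, and then reduce the construction
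of strong counterexamples to a statement about parity. In this section
$\lambda$ and $\chi$ are uncountable cardinals.

\begin{notation}
We put $G^*=\Hom(G,\Z)$ and $R(G)=\bigcap_{f\in G^*}\ker f$. Thus $G$ is
torsionless iff $R(G)=0$, and $H\le G$ implies $R(H)\subseteq R(G)$. For
$S\subseteq X$, the characteristic function of $S$ is $\one_S\in\Z^X$, and
$e_x=\one_{\{x\}}$. If $f$ is a homomorphism on a subgroup of $\Z^X$, we write
$f[S]$ for $f(\one_S)$.
\end{notation}

A group is \emph{$\chi$-free} if its subgroups of cardinality $<\chi$ are free.
The class of $\chi$-free groups is closed under subgroups, direct sums and
extensions. The class of torsionless groups is closed under subgroups and
products.

\begin{fact}\label{classical}
(See \cite[Chapters III and IV]{EM} for (a)--(c), and \cite{No} for (d).)
\begin{enumerate}
\item[(a)] (Specker) Torsionless groups are $\aleph_1$-free.
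\item[(b)] (Specker) Every homomorphism $\Z^\omega\to\Z$ is a finite integer
combination of coordinate projections.
\item[(c)] (\L o\'s) The same holds for $\Z^X$ if no cardinal $\le|X|$ is
measurable.
\item[(d)] (N\"obeling) The group of bounded functions from any set to $\Z$ is
free.
\end{enumerate}
\end{fact}

The next fact is needed only for Corollary~\ref{free}.

\begin{fact}\label{tdu}
\begin{enumerate}
\item[(a)] (\cite{GS09}) For $0<n<\omega$ there is an $\aleph_n$-free group $K$
of cardinality $\beth_n$ with $K^*=0$.
\item[(b)] (\cite{EM77}) Let $\mu>\aleph_0$ be regular, and let
$\diamondsuit_S$ hold for a non-reflecting stationary set $S\subseteq\mu$ of
ordinals of countable cofinality. Then there is an indecomposable $\mu$-free
group $K$ of cardinality $\mu$. In particular $K^*=0$.
\end{enumerate}
\end{fact}

\begin{definition}\label{wit}
A \emph{$\lambda$-witness} is a pair $(A,a)$, where $A$ is a group of
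cardinality $\le\lambda$ and $a\in A$, such that:
\begin{enumerate}
\item[$(\alpha)$] $A/\Z a$ is torsionless;
\item[$(\beta)$] $f(a)$ is even for every $f\in A^*$;
\item[$(\gamma)$] if $a\in A'\le A$ and $|A'|<\lambda$, then $f(a)=1$ for some
$f\in(A')^*$.
\end{enumerate}
The witness is \emph{$\chi$-free} if $A/\Z a$ is $\chi$-free.
\end{definition}

By $(\gamma)$ the element $a$ has infinite order, so $A$ is torsion-free. By
Fact~\ref{classical}(a), every witness is $\aleph_1$-free.

\begin{lemma}\label{amplify}
If $\chi\le\lambda$ and there is a $\chi$-free $\lambda$-witness, then there is
a $\chi$-free strong counterexample at $\lambda$.
\end{lemma}

\begin{proof}
Let $(A,a)$ be the witness. For each finite sequence $t\in A^{<\omega}$ take a
copy $A_t=\{x_t:x\in A\}$ of $A$. Let $G$ be the quotient of $\bigoplus_tA_t$
by the relations
\[
a_{t^\frown\langle x\rangle}=x_t\qquad(t\in A^{<\omega},\ x\in A).
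\]
In other words, $G$ is the direct limit of groups $G_n$, where $G_0=\Z
a_\emptyset$ and $G_{n+1}$ is the pushout of $G_n$ and
$\bigoplus_{\lh(t)=n}A_t$ over $\bigoplus_{\lh(t)=n}\Z a_t$. Hence $G_n$ embeds
in $G_{n+1}$, and
\[
G_{n+1}/G_n\cong\bigoplus_{\lh(t)=n}A/\Z a.\tag{$\dagger$}
\]
Clauses $(\beta)$ and $(\gamma)$ force $|A|=\lambda$. As $G_1\cong A$, we get
$|G|=\lambda$.

Let $f\in G^*$. By $(\beta)$, $f(x_t)=f(a_{t^\frown\langle x\rangle})$ is even
for every generator $x_t$. So no homomorphism maps $G$ onto $\Z$, and therefore
$G^*=0$.

Now let $H\le G$ with $|H|<\lambda$. There is $A'\le A$ with $a\in A'$ and
$|A'|\le|H|+\aleph_0$ such that $H$ lies in the subgroup $G'$ generated by the
$x_t$ with $x\in A'$ and $t\in(A')^{<\omega}$. By $(\gamma)$ we can write
$A'=\Z a\oplus C$. Induction on the length of $t$ gives
\[
G'=\Z a_\emptyset+\sum_{t\in(A')^{<\omega}}C_t.
\]
The resulting surjection $\Z\oplus\bigoplus_tC\to G'$ is injective. Indeed,
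suppose an element of its kernel has a nonzero component in some copy of $C$.
Choose such a component with $n=\lh(t)$ maximal and project to $(\dagger)$.
Since $C$ embeds in $A/\Z a$, this is a contradiction.

Thus $H$ embeds in a direct sum of $\Z$ and copies of $A/\Z a$. So $H$ is
torsionless, and it is free if $|H|<\chi$.
\end{proof}

\begin{lemma}\label{parity}
Let $W\le\Z^X$ with $\one_X\in W$ and $|W|\le\lambda$. Let $\mathcal J$ be a
family of subsets of $X$ whose characteristic functions lie in $W$. Assume that:
\begin{enumerate}
\item[(a)] no subfamily of $\mathcal J$ of cardinality $<\lambda$ covers $X$;
\item[(b)] if $f\in W^*$ and $f[X]$ is odd, then $f[J]$ is odd for some
$J\in\mathcal J$.
\end{enumerate}
Then there is a $\lambda$-witness.
\end{lemma}

\begin{proof}
Put $A=2W+\sum_{J\in\mathcal J}\Z\one_J$ and $a=2\cdot\one_X$.

If $a\in A'\le A$ and $|A'|<\lambda$, then $A'\subseteq2W+\sum_{J\in\mathcal
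J'}\Z\one_J$ for some $\mathcal J'\subseteq\mathcal J$ of cardinality
$<\lambda$. Choose $x\in X\setminus\bigcup\mathcal J'$. Then $h\mapsto h(x)/2$
is integer-valued on $A'$, which gives $(\gamma)$.

The same argument shows that the constant functions in $A$ are even. So $\Z a$
is the kernel of the map $A\to\Z^{X\times X}$ given by
$h\mapsto(h(x)-h(y))_{x,y}$, which gives $(\alpha)$.

Finally, for $f\in A^*$ define $f'\in W^*$ by $f'(w)=f(2w)$. For $J\in\mathcal
J$ the number $f'[J]=2f[J]$ is even. By (b), $f(a)=f'[X]$ is even.
\end{proof}

\section{Controlling $\Hom(G,\Z)$ by parity}

Here is the general form of our result.

\begin{theorem}\label{main}
Assume that:
\begin{enumerate}
\item[(a)] $\aleph_1\le\chi\le\lambda$;
\item[(b)] no cardinal $\le\lambda$ is measurable;
\item[(c)] $2^\theta\le\lambda$ for every weakly inaccessible
$\theta\le\lambda$;
\item[(d)] either $\chi=\aleph_1$, or there is a $\chi$-free group $K$ which is
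not torsionless and satisfies $2^{|K|}\le\lambda$.
\end{enumerate}
Then there is a $\chi$-free strong counterexample at $\lambda$.
\end{theorem}

\begin{proof}
There are four stages. Stage (A) introduces groups of integer-valued functions
and bounds the number of points at which a homomorphism can have nonzero mass.
Stage (B) uses this bound in an induction on cardinals, which yields a
$\lambda$-witness. Stage (C) builds from $K$ some auxiliary groups which impose
congruences on homomorphisms. Stage (D) uses them to make the witness
$\chi$-free.

\stage{A} Fix a sufficiently large regular $\Theta$ and
$N\prec(\mathcal H(\Theta),\in)$ with $|N|=\lambda$ and $\lambda+1\subseteq N$.
Every member of $N$ of cardinality $\le\lambda$ is a subset of $N$. For $X\in N$
with $|X|\le\lambda$, put
\[
W_X=\Z^X\cap N.
\]
This is a pure subgroup of $\Z^X$ containing $\one_X$ and every $e_x$. A
\emph{charge on $X$} is a member of $W_X^*$.

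Charges can be pushed forward. Let $f$ be a charge on $X$, and let $S\subseteq
X$, $Y$ and $g:S\to Y$ belong to $N$, with $|Y|\le\lambda$. Define a charge on
$Y$ by $g_*f(w)=f(w\circ g)$, where $w\circ g$ is extended by $0$ outside $S$.
Then
\[
g_*f[Y]=f[S]\qquad\text{and}\qquad g_*f(e_y)=f[g^{-1}\{y\}].
\]
In particular, we may replace $X$ by any set in $N$ of the same cardinality.

\begin{claim}\label{few}
Let $f$ be a charge on an uncountable set $X$. Then the set
$S=\{x\in X:f(e_x)\ne0\}$ has cardinality $<|X|$.
\end{claim}

\begin{proof}
\emph{Case 1: $|X|\le2^{\aleph_0}$.} We may assume $X\subseteq2^\omega$, and we
show that $S$ is countable. Let $q_0<q_1<\cdots$ be the primes. For
$s\in2^{<\omega}$ let $m(s)$ be the least natural number with
\[
m(s)\equiv1-s(k)\pmod{q_k}\qquad\text{for all }k<\lh(s).
\]
For $x\in X$ define $w_x\in W_X$ as follows. Put $w_x(x)=0$. If $z\ne x$ and $n$
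is the first place where they differ, put $w_x(z)=m(z\rest(n+1))$. Let
$v_x=w_x+e_x$.

Suppose that $x,y\in X$ first differ at $n$, with $x(n)=0$ and $y(n)=1$. Then
\[
v_x-w_y\in q_nW_X.\tag{$*$}
\]
To see this, let $z\in X$. If $z\rest n\ne x\rest n$, then $v_x(z)=w_y(z)$.
Otherwise both $v_x(z)$ and $w_y(z)$ are congruent to $1-z(n)$ modulo $q_n$.
This includes the cases $z=x$ and $z=y$, because $v_x(x)=1$ and $w_y(y)=0$. Now
$(*)$ follows from purity.

If $S$ is uncountable, then $(f(v_x),f(w_x))$ takes a constant value $(b,c)$ on
an infinite subset of $S$, and $b-c=f(e_x)\ne0$. This subset contains pairs
whose first difference is arbitrarily large. By $(*)$, infinitely many primes
divide $b-c$, a contradiction.

\emph{Case 2: $|X|>2^{\aleph_0}$.} We show that $|S|\le2^{\aleph_0}$. First,
there are infinite cardinals $\nu_n$ $(n<\omega)$ with
\[
\nu_n^{\aleph_0}\le\lambda\qquad\text{and}\qquad|X|\le\prod_n\nu_n.
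\]
If $|X|^{\aleph_0}\le\lambda$, take $\nu_n=|X|$. Otherwise let $\nu\le|X|$ be
least with $\nu^{\aleph_0}>\lambda$. Then $\nu>2^{\aleph_0}$. Also
$\cf(\nu)=\omega$, since otherwise
$\nu^{\aleph_0}\le\sum_{\alpha<\nu}|\alpha|^{\aleph_0}\le\lambda$. Take $\nu_n$
increasing to $\nu$, so that $\prod_n\nu_n=\nu^{\aleph_0}>\lambda$.

By elementarity we may assume that $\langle\nu_n:n<\omega\rangle\in N$ and
$X\subseteq\prod_n\nu_n$. Let $Y_n=\prod_{k<n}\nu_k$, and let $f_n$ be the
pushforward of $f$ to $Y_n$ under $x\mapsto x\rest n$. Both $\Z^\omega$ and
$Y_n^\omega$ are subsets of $N$.

The set $Z_n=\{t\in Y_n:f_n(e_t)\ne0\}$ is finite. Indeed, given distinct
$t_0,t_1,\ldots\in Z_n$, the homomorphism $c\mapsto f_n(\sum_kc_ke_{t_k})$ would
be defined on all of $\Z^\omega$ and would contradict Fact~\ref{classical}(b).

Fix $x\in S$, and let $E_k$ be the set of $y\in X$ which first differ from $x$
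at $k$. Apply Fact~\ref{classical}(b) to $c\mapsto f(\sum_kc_k\one_{E_k})$. For
all large $n$ we get $f[\bigcup_{k\ge n}E_k]=0$, and hence $f_n(e_{x\rest
n})=f(e_x)\neq0$. So $x\rest n\in Z_n$ for all large $n$. At most $2^{\aleph_0}$
sequences $x$ have this property.
\end{proof}

\stage{B} Call an infinite cardinal $\theta\le\lambda$ \emph{atomic} if for
every charge $f$ on $\theta$ with $f[\theta]$ odd there is $\alpha<\theta$ with
$f(e_\alpha)$ odd. Suppose that $\theta$ is atomic, $f$ is a charge on $X$, and
$S\in N$ is a subset of $X$ with $f[S]$ odd. Pushing $f$ forward, we obtain:
\begin{enumerate}
\item[$(*)_1$] if $g:S\to\theta$ is in $N$, then $f[g^{-1}\{\xi\}]$ is odd for
some $\xi<\theta$;
\item[$(*)_2$] if $|S|\le\theta$, then $f(e_x)$ is odd for some $x\in S$.
\end{enumerate}
Here $(*)_2$ is the case of $(*)_1$ in which $g$ is injective.

\begin{claim}\label{atomic}
Every infinite cardinal $\theta\le\lambda$ is atomic.
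\end{claim}

\begin{proof}
Let $\theta$ be the least counterexample. Fix a charge $f$ on $\theta$ such that
$f[\theta]$ is odd and every $f(e_\alpha)$ is even. By minimality and $(*)_2$,
$f[S]$ is even for every $S\subseteq\theta$ in $N$ of cardinality $<\theta$.

\emph{Case 1: $\theta=\omega$.} The set $2^\omega\cap N$ is uncountable. For
$\eta$ in this set define $y_\eta\in W_\omega$ by
$y_\eta(k)=\sum_{n<k}\eta(n)2^n$. Choose $\eta\ne\eta'$ with
$f(y_\eta)=f(y_{\eta'})$, and let $n$ be their first difference. Then
$y_\eta-y_{\eta'}=2^nz$ with $z\in W_\omega$, where $z(k)=0$ for $k\le n$ and
$z(k)$ is odd for $k>n$. We have $f(z)=0$ and $z-\one_{(n,\omega)}\in2W_\omega$.
So $f[(n,\omega)]$ is even, and hence $f[\omega]$ is even, a contradiction.

\emph{Case 2: $\theta$ is singular.} There is $g:\theta\to\cf(\theta)$ in $N$
all of whose fibres have cardinality $<\theta$. This contradicts $(*)_1$ for
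$\cf(\theta)$.

\emph{Case 3: $\theta=\mu^+$.} Choose in $N$ a sequence of injections
$c_\beta:\beta\to\mu$ $(\beta<\theta)$, and form the Ulam matrix
\[
E_{\alpha,\xi}=\{\beta\in(\alpha,\theta):c_\beta(\alpha)=\xi\}
\qquad(\alpha<\theta,\ \xi<\mu).
\]
For every $\alpha$ the number $f[(\alpha,\theta)]$ is odd. By $(*)_1$ for $\mu$,
there is $\xi(\alpha)$ such that $f[E_{\alpha,\xi(\alpha)}]$ is odd. Fix $\xi$
which equals $\xi(\alpha)$ for $\theta$ many $\alpha$. The sets $E_{\alpha,\xi}$
$(\alpha<\theta)$ are pairwise disjoint. Let $g\in N$ be the function on their
union with value $\alpha$ on $E_{\alpha,\xi}$. Then $g_*f(e_\alpha)\ne0$ for
$\theta$ many $\alpha$, contrary to Claim~\ref{few}.

\emph{Case 4: $\theta$ is weakly inaccessible.} By hypothesis (c),
$W_\theta=\Z^\theta$. By hypothesis (b) and Fact~\ref{classical}(c), $f[\theta]$
is a finite sum of numbers $f(e_\alpha)$. So it is even, a contradiction.
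\end{proof}

Since $\lambda$ is atomic, Lemma~\ref{parity} applies to $X=\lambda$,
$W=W_\lambda$ and the family of singletons. We obtain a $\lambda$-witness
$(A,a)$. If $\chi=\aleph_1$, Lemma~\ref{amplify} finishes the proof. From now on
let $K$ be as in hypothesis (d).

\stage{C} Passing to a non-torsionless subgroup of least cardinality, we may
assume that all subgroups of $K$ of cardinality less than $\mu:=|K|$ are
torsionless. As $K$ is $\aleph_1$-free, $\mu$ is uncountable and the subgroups
of $K$ of rank one are cyclic. So we can choose $0\ne k\in R(K)$ with $\Z k$
pure in $K$. Write $K$ as an increasing union of subgroups $K_\alpha$
$(\alpha<\mu)$ of cardinality $<\mu$, with $k\in K_0$.

Let $\Lambda$ be the set of partial functions from $\mu\times K$ to $\Z$, and
let $T=\Lambda^{<\mu}$. For $\eta\in\Lambda^\mu$, $\alpha<\mu$ and $x\in
K_\alpha$, let $[x,\eta,\alpha]\in K^T$ be the function with value $x$ at the
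nodes $\eta\rest\beta$ $(\alpha\le\beta<\mu)$ and value $0$ elsewhere. Let $U$
be the group generated by these functions. Then $|U|\le2^\mu\le\lambda$.

Since $U\subseteq\prod_{t\in T}K_{\lh(t)}$, the group $U$ is torsionless. Each
member of $U$ has finite range. The functions $T\to K$ with finite range form a
group isomorphic to $M\otimes K$, where $M$ is the group of bounded functions
$T\to\Z$. By Fact~\ref{classical}(d), this is a direct sum of copies of $K$.
Hence $U$ is $\chi$-free.

\begin{claim}\label{box}
For every $n\ge1$ there is a homomorphism $\varphi:U\to\Z/n\Z$ with the
following property. If $g\in U^*$, $j\in\Z$, and $g$ reduces modulo $n$ to
$j\varphi$, then $n$ divides $j$.
\end{claim}

\begin{proof}
Say that $\eta\in\Lambda^\mu$ \emph{predicts} $g\in U^*$ if
\[
\eta(\beta)(\alpha,x)=g\big([x,\eta,\alpha]-[x,\eta,\beta]\big)
\qquad\text{whenever }\alpha\le\beta<\mu\text{ and }x\in K_\alpha.
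\]
The difference on the right depends on $\eta$ only through $\eta\rest\beta$. So,
given $g$, we can define by recursion a branch $\eta$ which predicts it.

Suppose that $\eta$ predicts both $g$ and $g'$. Then $(g-g')([x,\eta,\alpha])$
is independent of the choice of $\alpha$ with $x\in K_\alpha$. As a function of
$x$ it is a homomorphism $K\to\Z$, so it vanishes at $k$. Therefore for each
$\eta$ we can fix an integer $m_\eta$ such that $g([k,\eta,0])=m_\eta$ for every
$g$ predicted by $\eta$.

By purity, $k$ has order $n$ in $K/nK$. The ring $\Z/n\Z$ is self-injective, so
there is $\psi:K\to\Z/n\Z$ with $\psi(k)=1$. For $u\in U$ let $\sigma_\eta(u)$
be the eventual value of $\langle u(\eta\rest\beta):\beta<\mu\rangle$. On a
generator $[x,\eta',\alpha]$ it is $x$ if $\eta'=\eta$, and $0$ otherwise. Thus
\[
\varphi(u)=\sum_{\eta\,:\,n\mid m_\eta}\psi(\sigma_\eta(u))
\]
has only finitely many nonzero terms and defines a homomorphism.

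Suppose that $g$ reduces to $j\varphi$, and let $\eta$ predict $g$. Then
$m_\eta$ reduces to $j\varphi([k,\eta,0])$. If $n\nmid m_\eta$, the latter is
$0$, which is absurd. So $n\mid m_\eta$ and $\varphi([k,\eta,0])=1$. It follows
that $n\mid j$.
\end{proof}

\begin{claim}\label{cong}
For every $n\ge1$ there are a group $D_n$, an element $d_n\in D_n$ and
$h_n\in D_n^*$ such that $D_n/\Z d_n\cong U$, $h_n(d_n)=n$, and $n$ divides
$f(d_n)$ for every $f\in D_n^*$.
\end{claim}

\begin{proof}
With $\varphi$ as in Claim~\ref{box}, put
\[
D_n=\{(u,m)\in U\times\Z:\varphi(u)=m+n\Z\},\quad d_n=(0,n),\quad h_n(u,m)=m.
\]
The first projection maps $D_n$ onto $U$ with kernel $\Z d_n$. Let $f\in D_n^*$
and $j=f(d_n)$. Then $jh_n-nf$ vanishes at $d_n$. It induces a member of $U^*$
which reduces modulo $n$ to $j\varphi$. Hence $n\mid j$.
\end{proof}

\stage{D} We return to the witness $(A,a)$ of Stage (B). Let $F\le A$ be the
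free group generated by a maximal independent set containing $a$. For each $v\in
A$ choose $n(v)\ge1$ with $n(v)v\in F$, and take a copy $(D^v,d^v,h^v)$ of
$(D_{n(v)},d_{n(v)},h_{n(v)})$. Form the pushout
\[
B=\Big(F\oplus\bigoplus_{v\in A}D^v\Big)\Big/
\big\langle d^v-n(v)v:v\in A\big\rangle.
\]
Then $|B|\le\lambda$, the group $F$ embeds in $B$, and $B/F$ is a direct sum of
copies of $U$. There is a homomorphism $\rho:B\to A$ which is the identity on
$F$ and sends $y\in D^v$ to $h^v(y)v$. We check that $(B,a)$ is a $\chi$-free
$\lambda$-witness.

The group $B/\Z a$ has the free subgroup $F/\Z a$ with $\chi$-free quotient
$B/F$. So it is $\chi$-free. The map
\[
B\longrightarrow(A/\Z a)\times(B/F),\qquad b\mapsto(\rho(b)+\Z a,\ b+F),
\]
has kernel $\Z a$ and torsionless codomain. This gives clause $(\alpha)$ of
Definition~\ref{wit}.

For $(\beta)$, let $f\in B^*$. Extend $f\rest F$ to a homomorphism $\bar
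f:A\to\mathbb Q$. For $v\in A$ we have $\bar f(v)=f(d^v)/n(v)$, which is an
integer by Claim~\ref{cong}. So $\bar f\in A^*$, and $f(a)=\bar f(a)$ is even.

For $(\gamma)$, let $a\in B'\le B$ with $|B'|<\lambda$. Compose $\rho\rest B'$
with a homomorphism $\rho(B')\to\Z$ sending $a$ to $1$.

An application of Lemma~\ref{amplify} to $(B,a)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and \ref{B}]
Each hypothesis of Theorem~\ref{A} implies clauses (b) and (c) of
Theorem~\ref{main}. So Theorem~\ref{A} is the case $\chi=\aleph_1$.

In Theorem~\ref{B}, necessity is trivial. Let $K$ be as stated there. If all its
subgroups of cardinality $<\lambda$ are torsionless, then $|K|=\lambda$ and $K$
itself is the required group. Otherwise $K$ has a non-torsionless subgroup $K'$
with $|K'|<\lambda$. Then $K'$ is $\chi$-free and not free, so
$\chi\le|K'|<2^{|K'|}<\lambda$. Now Theorem~\ref{main} applies.
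\end{proof}

\begin{corollary}\label{free}
There is a $\chi$-free strong counterexample at $\lambda$ in each of the
following situations:
\begin{enumerate}
\item[(a)] $\lambda$ is as in Theorem~\ref{A}(b), and $\chi=\aleph_n$ with
$0<n<\omega$;
\item[(b)] $\lambda$ is as in Theorem~\ref{A}(b), $\chi>\aleph_0$, and the
hypothesis of Fact~\ref{tdu}(b) holds for a single $\mu$ with
$\chi\le\mu<\lambda$;
\item[(c)] $\mathbf V=\mathbf L$, $\lambda$ is any singular cardinal, and
$\aleph_0<\chi<\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), combine Theorem~\ref{B} with Fact~\ref{tdu}. In $\mathbf L$,
GCH holds, there are no measurable cardinals, and by Jensen's theorems (b)
applies with $\mu=\chi^+$.
\end{proof}

\begin{remark}
The diamonds assumed in \cite[Theorem 2.6]{AGS} give $2^{\mu_i}=\lambda_i$ for
all $i$. So that theorem follows from Corollary~\ref{free}(b) with
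$\mu=\lambda_0$.

The degrees of freeness above cannot be raised in general. In
Corollary~\ref{free}(c), the value $\chi=\lambda$ is excluded by \cite{Sh75}.
Under Martin's axiom, every $\aleph_2$-free group of cardinality
$<2^{\aleph_0}$ is separable \cite[Theorem 5.1]{GS95}. So ``$\aleph_1$-free''
cannot be replaced by ``$\aleph_2$-free'' in Theorem~\ref{A}(a), even for
$\lambda=\aleph_\omega$.
\end{remark}

\section{Characterizing $\PR_\lambda$}

We now prove Theorem~\ref{C} and examine the hypotheses of
Theorem~\ref{A}(b). Both tasks use a standard closure argument.

\begin{lemma}\label{close}
Let $\mu>\aleph_0$ be regular and let $L\ne0$ be a group. Suppose that each
$g\in L$ lies in $R(H_g)$ for some $H_g\le L$ with $|H_g|<\mu$. Then there is
$0\ne H\le L$ with $|H|<\mu$ and $H^*=0$.
\end{lemma}

\begin{proof}
Let $L_0\le L$ be nonzero and cyclic, let $L_{n+1}=\sum_{g\in L_n}H_g$, and put
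$H=\bigcup_nL_n$. Then $|H|<\mu$, and $L_n\subseteq R(L_{n+1})\subseteq R(H)$
for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The hypothesis gives $2^{\aleph_0}\le\lambda$. It also gives
$\lambda^{\aleph_0}=\lambda$ when $\cf(\lambda)>\omega$. The implication
(a)$\Rightarrow$(b) is trivial. Stage (A) proves (b)$\Rightarrow$(c), and Stages
(B) and (C) prove (c)$\Rightarrow$(a).

\stage{A} Suppose that $X=\Z^\lambda$ has an open cover with no subcover of
cardinality $<\lambda$. A \emph{box} is a set $O_s=\{x\in X:s\subseteq x\}$,
where $s$ is a finite partial function from $\lambda$ to $\Z$. Let $\mathcal J$
consist of the boxes which are contained in a member of the cover. Then
$\mathcal J$ covers $X$ and satisfies clause (a) of Lemma~\ref{parity}.

If $\cf(\lambda)=\omega$, let $\lambda_n$ $(n<\omega)$ be infinite cardinals
strictly increasing to $\lambda$. Otherwise let $\lambda_n=\lambda$ for all $n$.
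Let $W_n$ be the group of continuous functions $X\to\Z$ which depend only on
countably many coordinates, all below $\lambda_n$. Then
$|W_n|\le\lambda_n^{\aleph_0}\le\lambda$. Put $W=\bigcup_nW_n$, and let $f\in
W^*$ with $f[X]$ odd. By Lemmas~\ref{parity} and \ref{amplify}, it suffices to
find $J\in\mathcal J$ with $f[J]$ odd.

Fix $n$. For $\alpha<\lambda_n$ and $m\in\Z$ let
$X_{\alpha,m}=\{x\in X:x(\alpha)=m\}$. Let $Y^n_\alpha$ be the set of $m$ such
that $f(w)\ne0$ for some $w\in W_n$ vanishing outside $X_{\alpha,m}$. If $w_m\in
W_n$ vanishes outside $X_{\alpha,m}$ for each $m$, then $\sum_mc_mw_m\in W_n$
for every choice of integers $c_m$. Hence Fact~\ref{classical}(b) shows that
$Y^n_\alpha$ is finite and that
\[
f(w)=\sum_{m\in Y^n_\alpha}f(w\cdot\one_{X_{\alpha,m}})\qquad(w\in W_n).
\tag{$\ddagger$}
\]
In particular $Y^n_\alpha\ne\emptyset$. So
$Y^n=\prod_{\alpha<\lambda_n}Y^n_\alpha$ is a nonempty compact space.

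Call $s$ \emph{$n$-odd} if $\dom(s)\subseteq\lambda_n$ and $f[O_s]$ is odd. For
finite $I\subseteq\lambda_n$ let $Z_{n,I}$ be the set of $x\in Y^n$ such that
$x\rest I$ has an $n$-odd extension. These sets are closed, and they decrease as
$I$ grows. Let $Z_n$ be their intersection.

If $s$ is $n$-odd and $I\supseteq\dom(s)$, repeated use of $(\ddagger)$ gives an
$n$-odd $t\in\prod_{\alpha\in I}Y_\alpha^n$ extending $s$. So $s$ extends to a
member of $Z_{n,I}$. By compactness, every $n$-odd $s$ extends to a member of
$Z_n$. Taking $s=\emptyset$, we see that $Z_0\neq\emptyset$.

An $n$-odd function is also $(n+1)$-odd. So if $x\in Z_n$, each finite part of
$x$ extends to a member of $Z_{n+1}$. As $Z_{n+1}$ is compact, so does $x$. Thus
there is $x\in X$ with $x\rest\lambda_n\in Z_n$ for all $n$.

Since $\mathcal J$ covers $X$, there are $n$ and a finite $I\subseteq\lambda_n$
with $O_{x\rest I}\in\mathcal J$. Let $t$ be an $n$-odd extension of $x\rest I$.
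Then $J=O_t$ is as required.

\stage{B} Assume (c). By a \emph{condition} we mean an arbitrary relation among
finitely many integer unknowns. Conditions define clopen sets, so (c) implies:
\begin{enumerate}
\item[$(\sharp)$] a system of at most $\lambda$ conditions is solvable if all
its subsystems of cardinality $<\lambda$ are solvable.
\end{enumerate}
Suppose that $G$ is a counterexample to $\PR_\lambda$. For $0\ne g\in G$ let
$\Sigma_g$ be the system in the unknowns $z_x$ $(x\in G)$ which consists of all
equations $z_{x+y}=z_x+z_y$ and the condition $z_g\ne0$. It is unsolvable. By
$(\sharp)$ there is $H_g\le G$ with $|H_g|<\lambda$ and $g\in R(H_g)$. Choose
$H_g$ of least cardinality.

By Lemma~\ref{close}, $\lambda$ is singular and the cardinals $|H_g|$ are
unbounded in $\lambda$. Let $\kappa=\cf(\lambda)$, and let $\mu_i$ $(i<\kappa)$
be uncountable regular cardinals increasing to $\lambda$. Choose $g_i$ with
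$|H_{g_i}|>\mu_i$. Every subsystem of $\Sigma_{g_i}$ of cardinality $\le\mu_i$
is then solvable.

\begin{claim}\label{uf}
Let $\mathcal B$ be a $\sigma$-algebra on $\kappa$ containing the initial
segments, with $|\mathcal B|^{\aleph_0}\le\lambda$. Then $\mathcal B$ has an
ultrafilter which is closed under countable intersections and contains no
bounded set.
\end{claim}

\begin{proof}
Take an unknown $u_S$ for each $S\in\mathcal B$, and an unknown $v_P$ for each
sequence $P=\langle S_n:n<\omega\rangle$ in $\mathcal B$ with union $\kappa$.
Take also copies of the systems $\Sigma_{g_i}$ in disjoint sets of unknowns.
Impose the following conditions:
\begin{itemize}
\item $S\mapsto u_S$ is a Boolean homomorphism from $\mathcal B$ to $\{0,1\}$;
\item $v_P\ge0$, and for each $n$, if $v_P=n$ then $u_{S_n}=1$;
\item for each $i<\kappa$ and each $\sigma\in\Sigma_{g_i}$, if $u_{[0,i]}=1$
then $\sigma$ holds.
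\end{itemize}
There are at most $\lambda$ conditions. To solve a subsystem of cardinality
$\le\mu_j$, let $u$ describe the principal ultrafilter at $j$. Then
$u_{[0,i]}=1$ only for $i\ge j$, and for those $i$ the relevant part of
$\Sigma_{g_i}$ is solvable.

By $(\sharp)$ the whole system has a solution. The ultrafilter $\{S:u_S=1\}$
meets every countable cover of $\kappa$ by members of $\mathcal B$, so it is
closed under countable intersections. It contains no $[0,i]$, because
$\Sigma_{g_i}$ is unsolvable.
\end{proof}

If $\kappa=\omega$, the claim applied to $\mathcal P(\omega)$ is absurd. So
$\kappa>\omega$ and $\lambda^{\aleph_0}=\lambda$.

\stage{C} For each $i<\kappa$ define a decreasing chain of subgroups by
$G^i_0=G$,
\[
G^i_{\xi+1}=\bigcup\{R(H):H\le G^i_\xi,\ |H|<\mu_i\},
\]
and intersections at limits. The union is directed, so it is a subgroup. By
Lemma~\ref{close}, the chain decreases strictly until it reaches $0$. For
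$g\ne0$ let $r_i(g)$ be the last $\xi$ with $g\in G^i_\xi$. Whenever
$\mu_i>|H_g|$, the definition of $r_i(g)$ provides a homomorphism
\[
f_{g,i}:H_g\cap G^i_{r_i(g)}\to\Z\qquad\text{with}\qquad f_{g,i}(g)\ne0.
\]
Let $\mathcal B$ be the $\sigma$-algebra on $\kappa$ generated by the initial
segments and all sets of the forms
\[
\{i:r_i(h)<r_i(g)\}\qquad\text{and}\qquad
\{i:f_{g,i}(h)\text{ is defined and equals }m\}.
\]
Then $|\mathcal B|^{\aleph_0}\le\lambda$. Let $\mathcal D$ be an ultrafilter as
in Claim~\ref{uf}.

For nonzero $g,h\in G$ put $h\prec g$ if $\{i:r_i(h)<r_i(g)\}\in\mathcal D$. By
countable completeness this relation is well-founded. Let $g$ be
$\prec$-minimal. Then each $h\in H_g$ belongs to $G^i_{r_i(g)}$ for $\mathcal
D$-almost all $i$. Also $\mu_i>|H_g|$ for $\mathcal D$-almost all $i$. So there
is a unique integer $f(h)$ such that $f_{g,i}(h)=f(h)$ for $\mathcal D$-almost
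all $i$. Now $f\in H_g^*$ and $f(g)\ne0$, contrary to $g\in R(H_g)$.
\end{proof}

We do not know whether Theorem~\ref{C} holds without its arithmetic hypothesis.

\begin{corollary}\label{gch}
Assume GCH. Let $\lambda$ be uncountable, with no measurable cardinal
$\le\lambda$. Then $\PR_\lambda$ holds if and only if $\lambda$ is weakly
compact.
\end{corollary}

\begin{proof}
Weak compactness implies $\PR_\lambda$ by \cite[Fact 1.5]{AGS}. Conversely,
assume $\PR_\lambda$. By Theorem~\ref{main}, $\lambda$ is inaccessible, and by
Theorem~\ref{C}, $(\sharp)$ holds. We verify the tree property.

Let $T$ be a tree of height $\lambda$ with levels $T_\alpha$ of cardinality
$<\lambda$. A system of $\lambda$ conditions describes unital ring homomorphisms
$\Z^{T_\alpha}\to\Z$ $(\alpha<\lambda)$ which are compatible with the
projections $T_\beta\to T_\alpha$. Any smaller subsystem is solved by evaluating
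at the predecessors of a sufficiently high node. So the system has a solution.
By Fact~\ref{classical}(c), each of these ring homomorphisms is evaluation at a
node. These nodes form a cofinal branch.
\end{proof}

The first assertion of our last result is known; see \cite{EA,BM}. The second
uses the familiar technique of preserving infinitary compactness while enlarging
the continuum; compare Boos \cite{Bo}.

\begin{proposition}\label{sharp}
Let $\kappa$ be strongly compact, let $\lambda\ge\kappa$, and put
$\nu=2^\lambda$. Then $\PR_\lambda$ holds. It still holds after adding $2^\nu$
Cohen reals, although no cardinal $\le\lambda$ is then measurable.
\end{proposition}

\begin{proof}
We treat the extension. Omitting the forcing gives the first assertion. Let $c$
be generic for $\Add(\omega,2^\nu)$. In $V[c]$ cofinalities are preserved and
$\lambda<2^{\aleph_0}$, so no cardinal $\le\lambda$ is measurable.

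Work in $V[c]$, and let $G$ be a group with universe $\lambda$ and $G^*=0$. By
Lemma~\ref{close}, it suffices to show that each $g\in G$ lies in $R(H)$ for
some $H\le G$ with $|H|<\kappa$. Suppose that $g$ does not. For $s\in
I:=([\lambda]^{<\kappa})^V$ choose a homomorphism $f_s:\langle
s\cup\{g\}\rangle\to\Z$ with $f_s(g)\ne0$. By the countable chain condition, $G$
and $\vec f=\langle f_s:s\in I\rangle$ lie in $V[c\rest Y]$ for some $Y\in V$ of
cardinality $\nu$.

Let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $I$.
The identity function represents a set $s^*\in j(I)$ which includes
$j[\lambda]$. Since $|j(Y)|\le2^\nu$, there is in $V$ an injection
$\pi:j(Y)\to2^\nu$ with $\pi(j(y))=y$ for $y\in Y$. Pulling $c$ back along $\pi$
gives a $V$-generic filter $c'$ on $\Add(\omega,j(Y))$ which includes $j[c\rest
Y]$. So in $V[c]$ the embedding lifts to $j:V[c\rest Y]\to M[c']$. Now
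\[
x\mapsto j(\vec f\,)_{s^*}(j(x))
\]
is a homomorphism $G\to\Z$ which is nonzero at $g$, a contradiction.
\end{proof}

\end{document}
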